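\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LM}{\mathcal{LM}}
\newcommand{\SM}{\mathcal{SM}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exchangeable geometric laws, signed weights,\\
and a single difference identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mai, Scherer and Shenkman characterized the exchangeable wide-sense
geometric laws by monotone sequences, and the narrow-sense ones by
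log-monotone sequences. A short, self-contained proof of both statements is
given. Once the empty shock receives a suitable negative weight, the
narrow-sense parameters solve the same linear system as the wide-sense ones.
One identity for this system yields the exchangeability criteria, the
monotonicity conditions and all four parameter formulas, and a dimension
count yields the converse. No alternating sum has to be evaluated. Short
proofs are also given for the lack-of-memory characterization, the random
walk representation with its link to infinite divisibility, and the criterion
for multivariate right tail increasing (MRTI) dependence.

\medskip\noindent
\emph{Keywords:} multivariate geometric law, lack of memory, exchangeability,
monotone sequence, random set.\quad \emph{MSC:} 62H05, 60G09.
\end{abstract}

\section{Introduction}

Two multivariate versions of the geometric law retain its lack-of-memory (LM)
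property. In the narrow-sense model, a discrete form of the construction in
\cite{MO}, groups of components are destroyed by independent shocks. In the
wide-sense model of \cite{Arnold}, each round of a repeated experiment selects
the group to be destroyed. The main theorem of Mai, Scherer and Shenkman
\cite[Theorem 3.5]{MSS} identifies the exchangeable laws of these models with
log-monotone and monotone sequences, respectively, and gives the changes of
parameters in both directions. Their results on extendibility and on MRTI
dependence rest on it.

The proof in \cite{MSS} treats the two models separately. Two inductions show
that exchangeable laws have symmetric parameters. Three double sums or
products with alternating binomial coefficients are then evaluated, and a
cited criterion passes from the highest differences to all differences. An
analytical proof of sufficiency in the wide sense appears in \cite{MSS2}, and
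\cite{Mai} surveys the subject. The closest earlier simplifications are
Shenkman's. Her 2020 erratum to \cite{MSS} shortens two subsequent proofs, and
points out that the parametrization in \cite{Sh17,Sh20} makes the symmetry of
the parameters immediate. It retains the binomial computations. In
\cite{Sh20} she streamlines the analogous theorem for the Marshall--Olkin law,
whose algebra is that of the narrow-sense half. (This account of
\cite{Sh17,Sh20} relies on the erratum and on the abstract of \cite{Sh20}; we
have not compared their proofs with ours line by line.)

The theorems below are known, and the tools are classical. Using survival
probabilities as parameters is the viewpoint of \cite{Sh17}. For probability
weights, the recursion behind Lemma \ref{lem} is de Finetti's recursion for
exchangeable events, see \cite{dF} and \cite[Section VII.4]{Feller}. It also
describes the avoidance probabilities of random sets \cite{Matheron}, and it
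underlies the parameter triangles in \cite{MS} and \cite[Section 4]{MSS}. Our
contribution is to let this recursion, applied once to signed weights, do the
work of all the steps listed above.

\begin{itemize}
\item \textbf{One system for both models.} The wide-sense parameters are
weights of total mass $1$ on the subsets of $\{1,\dots,d\}$. The narrow-sense
parameters become weights of total mass $0$, with the empty set playing the
part of the diagonal entry of a Markov generator. Both solve the linear system
\eqref{sys}.
\item \textbf{One identity for the whole theorem.} Every finite difference is
a sum of weights, and every weight is a finite difference (Lemma \ref{lem}).
This gives \cite[Theorem 3.5]{MSS} in full, together with
\cite[Theorem 3.7]{MSS} (see Theorem \ref{main}). Symmetry of the parameters is
a consequence of the argument, so it needs no separate proof. No inversion
formula is quoted or verified.
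\item \textbf{Survival functions by rounds.} A product over rounds replaces
the bookkeeping with ordering permutations. It gives the LM characterization,
the survival function of the random walk model, and the MRTI criterion in a
few lines each (Theorems \ref{lm}, \ref{ext} and \ref{mrti}).
\end{itemize}

The complete proof of the main theorem is in Appendices \ref{appA} and
\ref{appB}. It uses no outside result beyond elementary linear algebra.

\section{Geometric laws with limited memory}\label{sec2}

This section recalls the two models and expresses their survival functions
through the first round. Let $\IN=\{1,2,\dots\}$, $\IN_0=\IN\cup\{0\}$,
$[k]=\{1,\dots,k\}$ and $0^0=1$. The letters $A,B,I$ denote subsets of $[d]$,
and $\ind_A$ is the indicator vector of $A$.

\begin{definition}[The two models]\label{models}\leavevmode
\begin{itemize}
\item[($\cN$)] Parameters $p_I\in[0,1]$, $I\ne\emptyset$, are
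\emph{admissible} if $\prod_{I\ni k}p_I<1$ for all $k$. Take independent
$E_I$ in $\IN\cup\{\infty\}$ with $\IP(E_I>n)=p_I^n$, and put
$\tau_k=\min\{E_I:k\in I\}$. The law of $(\tau_1,\dots,\tau_d)$ is
\emph{narrow-sense geometric}.
\item[($\cW$)] Parameters $\tilde p_I\ge0$ are \emph{admissible} if
$\sum_I\tilde p_I=1$ and $\sum_{I\not\ni k}\tilde p_I<1$ for all $k$. Take
i.i.d.\ random sets $S_1,S_2,\dots$ with $\IP(S_t=I)=\tilde p_I$, and put
$\tau_k=\min\{t:k\in S_t\}$. The law of $(\tau_1,\dots,\tau_d)$ is
\emph{wide-sense geometric}.
\end{itemize}
\end{definition}

For any random vector in $\IN^d$, and for $\bn\in\IN_0^d$ and $t\in\IN$, write
\[
\bar F(\bn)=\IP(\tau_1>n_1,\dots,\tau_d>n_d),\qquad
f(A)=\bar F(\ind_A),\qquad A_t=\{i:n_i\ge t\}.
\]
The \emph{survival function} $\bar F$ determines the law. The number $f(A)$ is
the probability that all components in $A$ survive the first round, and the
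\emph{level set} $A_t$ of $\bn$ lists the components required to survive round
$t$. The \emph{local LM property} states that
\[
\bar F(\bn+m\ind_A)=\bar F(m\ind_A)\,\bar F(\bn)
\]
for all $A$, all $m\in\IN_0$, and all $\bn$ vanishing outside $A$.

\begin{theorem}[Product formula; {\cite[Theorems 2.5 and 2.6]{MSS}}]\label{lm}
For a law on $\IN^d$, the following are equivalent:
\textup{(i)} it is wide-sense geometric;
\textup{(ii)} it has the local LM property;
\textup{(iii)} it satisfies
\begin{equation}\label{prod}
\bar F(\bn)=\prod_{t\ge1}f(A_t),\qquad \bn\in\IN_0^d.
\end{equation}
Every narrow-sense law has these properties. In the two models,
\begin{equation}\label{f}
(\cN)\quad f(A)=\prod_{I:\,I\cap A\ne\emptyset}p_I,
\qquad\qquad
(\cW)\quad f(A)=\sum_{I:\,I\cap A=\emptyset}\tilde p_I.
\end{equation}
\end{theorem}
\begin{proof} See Appendix \ref{appA}. \end{proof}

\section{The exchangeable subfamilies}\label{sec3}

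This section states the main theorem and the identity behind it. As in
\cite{MSS}, $\mathcal{G^{W,X}}$ is the set of survival functions of
exchangeable wide-sense laws. The set $\mathcal{G^{N,X}}$ is its narrow-sense
counterpart, with the \emph{degenerate} law, the point mass at $(1,\dots,1)$,
left out. Put $\nabla x_k=x_k-x_{k+1}$, so that
$\nabla^jx_k=\sum_{i=0}^j(-1)^i\binom ji x_{k+i}$.

\begin{definition}[Monotone and log-monotone sequences]\leavevmode
\begin{itemize}
\item $\M_{d+1}$ consists of all real $(\beta_0,\dots,\beta_d)$ with
$\beta_0=1>\beta_1$ and $\nabla^j\beta_k\ge0$ whenever $j,k\ge0$ and
$j+k\le d$.
\item $\LM_{d+1}$ consists of all positive $(b_0,\dots,b_d)$ with $b_0=1>b_1$
and $\nabla^j\ln b_{d-j}\ge0$ for $j=1,\dots,d$.
\item $\SM_d$ consists of all positive $(a_1,\dots,a_d)$ with $a_1<1$ and
$\nabla^j\ln a_k^{-1}\ge0$ whenever $j\ge0$, $k\ge1$ and $j+k\le d$.
\end{itemize}
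An infinite sequence lies in $\M_\infty$, resp.\ $\LM_\infty$, if for every
$d\ge1$ its first $d+1$ terms form an element of $\M_{d+1}$, resp.\
$\LM_{d+1}$.
\end{definition}

Let $n_{(1)}\le\dots\le n_{(d)}$ be the ordered entries of $\bn$, and
$n_{(0)}=0$. For a real sequence $\beta$ with $\beta_0=1$, define
\begin{equation}\label{Fbeta}
\bar F_\beta(\bn):=\prod_{t\ge1}\beta_{|A_t|}
=\prod_{k=1}^d\beta_k^{\,n_{(d-k+1)}-n_{(d-k)}}.
\end{equation}
The two products agree because $|A_t|=k$ exactly when
$n_{(d-k)}<t\le n_{(d-k+1)}$. If $b$ is positive with $b_0=1$, and
$a_k=b_k/b_{k-1}$, then $\bar F_b(\bn)=\prod_{k=1}^d a_k^{\,n_{(d-k+1)}}$.

\begin{theorem}[Main theorem; {\cite[Theorems 3.5 and 3.7]{MSS}}]\label{main}
\leavevmode
\begin{itemize}
\item[$(\cN)$] We have
\[
\mathcal{G^{N,X}}=\{\bar F_b: b\in\LM_{d+1}\}
=\Big\{\bn\mapsto\prod_{k=1}^d a_k^{\,n_{(d-k+1)}}: a\in\SM_d\Big\}.
\]
The parameters of such a law are unique and have the form $p_I=p_{|I|}$. For
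$k=1,\dots,d$,
\[
a_k=\frac{b_k}{b_{k-1}}=\prod_{i=1}^{d-k+1}p_i^{\binom{d-k}{i-1}},
\qquad
p_k=\prod_{i=1}^k a_{d-i+1}^{(-1)^{k-i}\binom{k-1}{i-1}}.
\]
\item[$(\cW)$] We have
$\mathcal{G^{W,X}}=\{\bar F_\beta:\beta\in\M_{d+1}\}$. The parameters of such
a law are unique and have the form $\tilde p_I=\tilde p_{|I|+1}$. For
$k=1,\dots,d$,
\[
\beta_k=\sum_{i=1}^{d-k+1}\binom{d-k}{i-1}\tilde p_i,
\qquad
\tilde p_k=\nabla^{k-1}\beta_{d-k+1}.
\]
\end{itemize}
In both models, admissible parameters that depend only on $|I|$ give an
exchangeable law. Moreover, $\bar F_\beta$ is the survival function of a law
on $\IN^d$ if and only if $\beta\in\M_{d+1}$.
\end{theorem}
\begin{proof} See Appendix \ref{appB}. \end{proof}

Both parts come from the following lemma, with $x=\ln b$ for $(\cN)$ and
$x=\beta$ for $(\cW)$. The weights in it may have either sign.

\begin{lemma}[Differences are sums of weights]\label{lem}
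For every $(x_0,\dots,x_d)\in\IR^{d+1}$, the system
\begin{equation}\label{sys}
\sum_{I:\,I\cap A=\emptyset}w_I=x_{|A|},\qquad A\subseteq[d],
\end{equation}
has exactly one real solution $(w_I)_{I\subseteq[d]}$. For disjoint $A$ and
$B$, it satisfies
\begin{equation}\label{key}
\sum_{I:\,I\cap A=\emptyset,\ I\supseteq B}w_I=\nabla^{|B|}x_{|A|}.
\end{equation}
In particular, the choice $A=[d]\setminus B$ gives
\begin{equation}\label{top}
w_B=\nabla^{|B|}x_{d-|B|}.
\end{equation}
\end{lemma}
\begin{proof} See Appendix \ref{appB}. \end{proof}

\begin{example}[Two components]
For $d=2$ the weights are $w_\emptyset=x_2$, $w_{\{1\}}=w_{\{2\}}=x_1-x_2$ and
$w_{\{1,2\}}=x_0-2x_1+x_2$. The sequence $(1,\frac12,\frac15)$ of
\cite[Example 3.8]{MSS} has weights $\frac15,\frac3{10},\frac3{10},\frac15$, so
it defines a wide-sense law. Its logarithm has $w_{\{1,2\}}=\ln\frac45<0$, so
this law is not narrow-sense.
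\end{example}

\section{The extendible subfamilies}\label{sec4}

Following \cite{MSS}, call a law in $\mathcal{G^{W,X}}$, resp.\
$\mathcal{G^{N,X}}$, \emph{extendible} if it is the law of the first $d$ terms
of an infinite sequence whose initial segments all belong to the same family.
Such sequences arise as passage times. Let $X_1,X_2,\dots$ be i.i.d.\ in
$[0,\infty]$ with $\IP(X_1>0)>0$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ unit
exponential variables, independent of the $X_t$. Put $\beta_0=1$ and
\begin{equation}\label{walk}
\tau_k=\min\{n\in\IN:X_1+\dots+X_n\ge\xi_k\},\qquad
\beta_k=\IE[e^{-kX_1}],\qquad k\in\IN.
\end{equation}
The walk tends to infinity, so each $\tau_k$ is finite almost surely. We call
$X_1$ \emph{infinitely divisible} if, for each $n$, it has the law of a sum of
$n$ i.i.d.\ variables in $[0,\infty]$.

The next theorem collects
\cite[Corollary 4.1, Proposition 4.4 and Theorem 4.6]{MSS}. The erratum
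attributes the construction to \cite{EM}, and the moment criterion for infinite
divisibility to \cite{GP}.

\begin{theorem}[Random walk representation]\label{ext}\leavevmode
\begin{itemize}
\item[$(\cW)$] In the model \eqref{walk}, every $(\tau_1,\dots,\tau_d)$ is
wide-sense geometric with survival function $\bar F_\beta$. The sequences
$\beta$ that occur are exactly those in $\M_\infty$.
\item[$(\cN)$] If $\IP(X_1<\infty)>0$, the following are equivalent:
\textup{(i)} every $(\tau_1,\dots,\tau_d)$ is narrow-sense geometric;
\textup{(ii)} $\beta\in\LM_\infty$;
\textup{(iii)} $(\beta_k^r)_k\in\M_\infty$ for all $r>0$;
\textup{(iv)} $(\beta_k^{1/n})_k\in\M_\infty$ for all $n\in\IN$;
\textup{(v)} $X_1$ is infinitely divisible.
\end{itemize}
A law in $\mathcal{G^{W,X}}$, resp.\ $\mathcal{G^{N,X}}$, is extendible if and
only if its sequence can be continued to an element of $\M_\infty$, resp.\
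$\LM_\infty$. This holds if and only if the law arises from \eqref{walk},
resp.\ from \eqref{walk} with infinitely divisible $X_1$.
\end{theorem}
\begin{proof} See Appendix \ref{appC}. \end{proof}

In the case $X_1=\infty$ almost surely, which $(\cN)$ leaves out, all $\tau_k$
equal $1$ and both (i) and (v) hold. We do not assume Hausdorff's moment
theorem \cite{Hausdorff}: the proof includes the classical argument for it by
empirical frequencies, cf.\ \cite[Sections VII.3 and VII.4]{Feller}. The proof
of $(\cN)$ by $n$-th roots is Shenkman's, from the erratum to \cite{MSS}, and
is included for completeness.

\section{Positive dependence}\label{sec5}

An exchangeable vector is \emph{MRTI} if, for $i=2,\dots,d$ and every $n_i$,
\begin{equation}\label{cond}
\IP(\tau_i>n_i\mid\tau_1>n_1,\dots,\tau_{i-1}>n_{i-1})
\end{equation}
is non-decreasing in $n_1,\dots,n_{i-1}$ wherever it is defined. In
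\cite{MSS} this property is decided by comparing partial sums of four ordered
lists. With the first product in \eqref{Fbeta}, the comparison can be made one
round at a time.

\begin{theorem}[MRTI criterion; {\cite[Theorem 5.7 and Corollary 5.8]{MSS}}]
\label{mrti}
For $\beta\in\M_{d+1}$, the law with survival function $\bar F_\beta$ is MRTI
if and only if $\beta_k^2\le\beta_{k-1}\beta_{k+1}$ for $k=1,\dots,d-1$. In
particular, all laws in $\mathcal{G^{N,X}}$ and all extendible laws are MRTI.
\end{theorem}
\begin{proof} See Appendix \ref{appD}. \end{proof}

\appendix

\section{Proofs for Section \ref{sec2}}\label{appA}

\begin{proof}[Proof of Theorem \ref{lm}]
(i)$\Rightarrow$(iii). We have $\tau_i>n_i$ for all $i$ exactly when
$S_t\cap A_t=\emptyset$ for all $t$. Independence of the $S_t$ gives
\eqref{prod} and \eqref{f}$(\cW)$.

(iii)$\Rightarrow$(i). Let $\tilde p$ be the law of the random set
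$\{i:\tau_i=1\}$, so that \eqref{f}$(\cW)$ holds. It is admissible, since
$f(\{k\})^n=\IP(\tau_k>n)\to0$. The wide-sense law with these parameters has
the same $f$ as the given law. Both satisfy \eqref{prod}, so they coincide.

(iii)$\Rightarrow$(ii). If $\bn$ vanishes outside $A$, the level sets of
$\bn+m\ind_A$ are $m$ copies of $A$, followed by the level sets of $\bn$.

(ii)$\Rightarrow$(iii). The LM property gives
$\bar F(\bn)=f(A_1)\bar F(\bn-\ind_{A_1})$, and $\bn-\ind_{A_1}$ has level sets
$A_2,A_3,\dots$. Iterate.

In the narrow-sense model, $\tau_i>n_i$ for all $i$ exactly when
$E_I>\max_{i\in I}n_i$ for all $I\ne\emptyset$. This maximum is the number of
$t$ with $I\cap A_t\ne\emptyset$. Hence
\[
\bar F(\bn)=\prod_{I\ne\emptyset}p_I^{\max_{i\in I}n_i}
=\prod_{t\ge1}\ \prod_{I:\,I\cap A_t\ne\emptyset}p_I,
\]
which gives \eqref{f}$(\cN)$ and \eqref{prod}.
\end{proof}

\section{Proofs for Section \ref{sec3}}\label{appB}

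\begin{proof}[Proof of Lemma \ref{lem}]
Let $w$ solve \eqref{sys}, and write $W(A,B)$ for the sum in \eqref{key}. For
$i\notin A\cup B$, each set $I$ either contains $i$ or avoids it, so
\[
W(A,B\cup\{i\})=W(A,B)-W(A\cup\{i\},B).
\]
Since $W(A,\emptyset)=x_{|A|}$, induction on $|B|$ gives \eqref{key}, hence
\eqref{top} and uniqueness.

The families $w$ that depend only on $|I|$ form a vector space of dimension
$d+1$. By symmetry, each of them solves \eqref{sys} for some $x\in\IR^{d+1}$.
The linear map $w\mapsto x$ is injective by \eqref{top}, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{prod}, a law of either model is exchangeable if and only if $f(A)$
depends only on $|A|$. By \eqref{f}, this is so whenever the parameters depend
only on $|I|$. The survival function is $\bar F_\beta$ exactly when
$f(A)=\beta_{|A|}$ for all $A$. It remains to decide for which sequences these
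equations have an admissible solution.

\smallskip
$(\cW)$ By \eqref{f}, the equations are \eqref{sys} with $w=\tilde p$ and
$x=\beta$. Their unique real solution has total mass $\beta_0=1$, and
$\sum_{I\not\ni k}w_I=\beta_1$. So it is admissible if and only if $\beta_1<1$
and all weights are non-negative. By \eqref{key} and \eqref{top}, each
difference $\nabla^j\beta_k$ with $j+k\le d$ is a sum of weights, and each
weight is such a difference. Admissibility therefore means
$\beta\in\M_{d+1}$.

\smallskip
$(\cN)$ If some $p_I=0$, then $\tau_k=1$ for $k\in I$, and an exchangeable law
is degenerate. If all $p_I>0$, then $f>0$ and the law is not degenerate. So we
consider positive $p$ and positive $b$. The substitution
\[
w_I=-\ln p_I\quad(I\ne\emptyset),\qquad
w_\emptyset=\sum_{I\ne\emptyset}\ln p_I
\]
is a bijection from positive families $p$ to real families $w$ of total mass
$0$. It turns \eqref{f} into
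\[
\ln f(A)=-\sum_{I:\,I\cap A\ne\emptyset}w_I
=\sum_{I:\,I\cap A=\emptyset}w_I.
\]
Thus the equations $f(A)=b_{|A|}$ are \eqref{sys} with $x=\ln b$. Their unique
real solution has total mass $\ln b_0=0$. The corresponding $p$ is admissible
if and only if $b_1<1$ and $w_I\ge0$ for all $I\ne\emptyset$. By \eqref{top},
this means $b\in\LM_{d+1}$. Since $w_\emptyset$ does not occur in \eqref{key}
when $B\ne\emptyset$, it equally means that $b_1<1$ and $\nabla^j\ln b_k\ge0$
whenever $j\ge1$ and $j+k\le d$. As $\nabla\ln b_{k-1}=\ln a_k^{-1}$, this is
the condition $a\in\SM_d$.

\smallskip
\emph{The parameter formulas.} By \eqref{top}, the parameters depend only on
$|I|$, and
\[
\tilde p_k=\nabla^{k-1}\beta_{d-k+1},\qquad
\ln p_k=-\nabla^k\ln b_{d-k}=\nabla^{k-1}\ln a_{d-k+1}.
\]
Writing out the last difference gives the stated product for $p_k$. The
formulas for $\beta_k$ and $a_k$ are \eqref{key} with $(A,B)=([k],\emptyset)$
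and $(A,B)=([k-1],\{k\})$, respectively. In both cases $I$ is obtained by
adding to $B$ any $i-1$ of the $d-k$ elements $k+1,\dots,d$, where
$1\le i\le d-k+1$.

\smallskip
\emph{The last assertion.} If $\bar F_\beta$ is the survival function of a law
on $\IN^d$, then $f(A)=\bar F_\beta(\ind_A)=\beta_{|A|}$, so \eqref{prod} holds.
The law is wide-sense by Theorem \ref{lm}, and $(\cW)$ gives
$\beta\in\M_{d+1}$. The converse is contained in $(\cW)$.
\end{proof}

\section{Proofs for Section \ref{sec4}}\label{appC}

We use two standard facts about probability laws on $[0,1]$. Every sequence of
them has a weakly convergent subsequence (Helly), and each is determined by its
moments (Weierstrass).

\begin{proof}[Proof of Theorem \ref{ext}]
$(\cW)$ Put $Y_t=e^{-X_t}$. Conditioning on the walk gives
\[
\bar F(\bn)=\IE\Big[\prod_{i=1}^d\prod_{t=1}^{n_i}Y_t\Big]
=\IE\Big[\prod_{t\ge1}Y_t^{|A_t|}\Big]=\bar F_\beta(\bn).
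\]
By Theorem \ref{main}, the law is wide-sense for every $d$, and
$\beta\in\M_\infty$.

Conversely, let $\beta\in\M_\infty$. Theorem \ref{main} supplies, in each
dimension $m$, a vector with survival function $\bar F_\beta$. Let $Z_m$ be the
fraction of its components that exceed $1$. For $k\ge1$,
\[
\IE[Z_m^k]=m^{-k}\sum_{i_1,\dots,i_k\in[m]}\beta_{|\{i_1,\dots,i_k\}|}
\longrightarrow\beta_k\qquad(m\to\infty),
\]
because the proportion of index tuples with a repetition tends to $0$. A weak
subsequential limit $Y$ of the $Z_m$ therefore has moments $\beta_k$. Take
$X_1$ distributed as $-\ln Y$. Then $\IP(X_1>0)>0$, since $\beta_1<1$.

\smallskip
$(\cN)$ Here $\beta$ is positive, and Theorem \ref{main} gives
(i)$\Leftrightarrow$(ii). Narrow-sense laws are wide-sense, so the same theorem
gives $\LM_\infty\subseteq\M_\infty$. Since $\LM_\infty$ is closed under
positive powers, (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). For $j\ge1$ the
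operator $\nabla^j$ annihilates constants, so
\[
\nabla^j\ln\beta_k=\lim_{n\to\infty}n\nabla^j\big(\beta_k^{1/n}-1\big)
=\lim_{n\to\infty}n\nabla^j\big(\beta_k^{1/n}\big).
\]
This proves (iv)$\Rightarrow$(ii). By uniqueness of moments, $X_1$ has the law
of a sum of $n$ independent copies of a variable $X'$ in $[0,\infty]$ if and
only if $\IE[e^{-kX'}]=\beta_k^{1/n}$ for all $k\in\IN$. Such an $X'$ cannot
vanish almost surely, so by $(\cW)$ it exists if and only if
$(\beta_k^{1/n})_k\in\M_\infty$. Hence (iv)$\Leftrightarrow$(v).

\smallskip
Finally, given an infinite extension of a law, the numbers
$\IP(\tau_1>1,\dots,\tau_k>1)$ continue its sequence. By Theorem \ref{main}
they form an element of $\M_\infty$, resp.\ $\LM_\infty$. By $(\cW)$ and
$(\cN)$, any such continuation is realized by \eqref{walk}, with infinitely
divisible $X_1$ in the second case. That model is in turn an infinite extension
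within the same family.
\end{proof}

\section{Proofs for Section \ref{sec5}}\label{appD}

\begin{proof}[Proof of Theorem \ref{mrti}]
The sequence $\beta$ is non-negative and non-increasing. Put
$a_{k+1}=\beta_{k+1}/\beta_k$ for those $k<d$ with $\beta_k>0$. The inequality
$\beta_k^2\le\beta_{k-1}\beta_{k+1}$ is trivial if $\beta_k=0$, and otherwise
says $a_k\le a_{k+1}$. Let $c_t=|\{j<i:n_j\ge t\}|$. By \eqref{Fbeta}, the
probability \eqref{cond} equals
\[
\prod_{t=1}^{n_i}\frac{\beta_{c_t+1}}{\beta_{c_t}}=\prod_{t=1}^{n_i}a_{c_t+1}.
\]
Each $c_t$ is non-decreasing in $n_1,\dots,n_{i-1}$, so the inequalities imply
MRTI. Conversely, let $1\le k<d$ and $\beta_k>0$. Take $i=d$ and $n_d=1$, and
compare $(n_1,\dots,n_{d-1})=\ind_{[k-1]}$ with $\ind_{[k]}$. Then MRTI gives
$a_k\le a_{k+1}$.

For laws in $\mathcal{G^{N,X}}$, the inequalities hold because sequences in
$\SM_d$ are non-decreasing. For extendible laws, $\beta_k=\IE[Y^k]$ with $Y$ in
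$[0,1]$, and they follow from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
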